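\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bG}{\mathbb{G}}
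\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Moduli spaces of pairs via unsaturated flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner, Fernandez Herrero and Jones proved that the stack of pairs on a projective family has a weak $\Theta$-stratification, and that in characteristic $0$ its semistable locus has a proper good moduli space. We give a short proof of their theorem. Affine Grassmannians and strict monotonicity are replaced by the observation that saturating a flag of subsheaves preserves its norm and increases its weight. The proof covers every stability parameter, gives a genuine $\Theta$-stratification in all characteristics, and also applies to $\Lambda$-modules.
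\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pair on a projective scheme $X$ is a pure sheaf $F$ together with a morphism $\beta:\cA\to F$ from a fixed sheaf $\cA$. Moduli of pairs appear in Thaddeus' proof of the Verlinde formula \cite{thaddeus}, in the curve counts of Pandharipande and Thomas \cite{PT}, and in Koll\'ar's theory of husks \cite{kollar}. For $\cA=0$ they are just moduli of pure sheaves.

Let $\Pair^d_\cA(X)_P$ be the stack of pairs in which $F$ has dimension $d$ and Hilbert polynomial $P$. Halpern-Leistner, Fernandez Herrero and Jones \cite{HFJ} equipped it with numerical invariants $\nu^{(\delta)}$, indexed by Laurent polynomials $\delta$. The invariant $\nu^{(0)}$ is pulled back from the stack $\Coh^d(X)_P$ of pure sheaves. Their main theorem \cite[Thm.~1.1]{HFJ} describes the stack of pairs in terms of $\Theta$-stratifications \cite{HL} and good moduli spaces \cite{alper}. The purpose of this paper is to prove it by a more elementary route, in the following form.

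\begin{thm}[= Theorems \ref{thm: stratification}, \ref{thm: moduli}]\label{thm: main}
Let $X\to S$ be a projective morphism of schemes of finite presentation, with a relatively ample line bundle $\cO(1)$ and a finitely presented sheaf $\cA$ on $X$. Let $\delta\in\bQ[n,n^{-1}]$.
\begin{enumerate}[(1)]
\item The invariant $\nu^{(\delta)}$ defines a $\Theta$-stratification of $\Pair^d_\cA(X)_P$.
\item If $S$ is a $\bQ$-scheme, then the semistable locus has a good moduli space, which is proper over $S$.
\end{enumerate}
\end{thm}

\begin{remark}
Outside characteristic $0$, only a weak $\Theta$-stratification is obtained in \cite{HFJ}. The improvement comes from Lemma \ref{lemma: rigidity}.
\end{remark}

The same argument gives the result on modules over a sheaf $\Lambda$ of rings of differential operators stated in \cite[Thm.~1.3]{HFJ}, part of whose proof is deferred there to a companion paper.

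\begin{thm}[= Theorem \ref{thm: lambda}]
The invariant $\nu^{(0)}$ defines a $\Theta$-stratification of the stack $\Lambda\Coh^d(X)_P$ of pure $\Lambda$-modules. If $S$ is a $\bQ$-scheme, then the semistable locus has a good moduli space, which is separated over $S$.
\end{thm}

\subsection{Unsaturated flags}
A filtration in the stack of pairs must have pure graded pieces. Purity is not a closed condition, so a family of filtrations need not have a limit. In \cite{HFJ} this is overcome by proving that the numerical invariant is strictly monotone. That proof goes through stacks of rational maps, higher dimensional affine Grassmannians, ampleness of determinant bundles on them, and rational filling theorems.

We work instead with flags of arbitrary subsheaves, which are parameterized by proper schemes. The numerical invariant is a ratio $\ell(f)/\|f\|$, where the weight $\ell(f)$ involves whole Hilbert polynomials and the norm $\|f\|$ involves only ranks. Saturating an unsaturated flag therefore raises its weight strictly and does not change its norm. So a flag of the greatest possible weight for its norm is automatically saturated. All the limits needed for the strata, for $\Theta$-reductivity and for S-completeness turn out to be flags of this kind.

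The boundedness argument also becomes shorter. The weight is a sum of one term for each step of the flag, and a step whose term is not positive can be deleted. Grothendieck's lemma applies directly to the remaining steps. Thus we never examine the slopes of the graded pieces, whose failure to be monotone requires care in \cite[\S6.3]{HFJ}.

\subsection{Comparison with earlier approaches}
Apart from foundations such as Quot schemes, we use four results, stated in Subsection \ref{subsection: inputs}. Two are classical boundedness theorems, and two are general theorems on stacks due to Alper, Halpern-Leistner and Heinloth \cite{AHLH}. All four are also used in \cite{HFJ}, the last two through the intrinsic GIT theorem \cite[Thm.~B]{HL}. We need neither that theorem nor any other existence criterion for $\Theta$-stratifications. We do not reprove the results of \cite{HFJ} on affine Grassmannians and monotonicity, which have other applications.

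Many of our steps adapt known ideas. Strata are built from Quot schemes in Nitsure's work on pure sheaves \cite{nitsure}. The convexity arguments for optimal filtrations go back to Kempf \cite{kempf}, and Bruasse \cite{bruasse} treats optimal destabilizing filtrations of holomorphic pairs for slope stability. Propositions \ref{prop: existence} and \ref{prop: graded} are concrete versions of the HN boundedness condition and of part of the recognition theorem of \cite{HL}, and saturation does the job of the HN specialization condition there. The idea of optimizing weights chain by chain, the computation for $\deg\delta\ge d$ in Proposition \ref{prop: existence}, and the proof of Lemma \ref{lemma: bounded} follow \cite[\S6]{HFJ}. The fillings in Proposition \ref{prop: filling} are those of \cite[\S7]{AHLH} for abelian categories; see \cite[\S5]{MPT} for an application of that theory to semistable sheaves.

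For smooth varieties in characteristic $0$, projective moduli spaces of pairs were constructed with GIT by Wandel \cite{wandel} and Lin \cite{lin}. In that setting Lin observed the reduction in Lemma \ref{lemma: large delta}. Moduli spaces of $\Lambda$-modules, and the slope estimate in Section \ref{section: lambda}, are due to Simpson \cite{simpson}.

\section{Preliminaries}

\subsection{Notation}
Fix $X\to S$, $\cO(1)$, $\cA$ and $\delta$ as in Theorem \ref{thm: main}. We order $\bR[n,n^{-1}]$ by comparing values at $n\gg0$, and put $\deg 0=-\infty$. For a field $k$ over $S$ and a coherent sheaf $E$ of dimension $\le d$ on $X_k$, write its Hilbert polynomial as
\[
P_E(n)=\rk(E)\,\frac{n^d}{d!}+a(E)\,\frac{n^{d-1}}{(d-1)!}+\cdots,
\]
with $a(E)=0$ if $d=0$. We call $E$ \emph{pure} if it has no nonzero subsheaf of rank $0$. A subsheaf $E$ of a pure sheaf $F$ is \emph{saturated} if $F/E$ is pure. The saturation $E^\sat$ is the largest subsheaf of $F$ that contains $E$ and has the same rank.

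Fix a Hilbert polynomial $P$ of degree $d$ and rank $r$, and set $\cM=\Pair^d_\cA(X)_P$. A $T$-point of $\cM$ is a finitely presented $T$-flat sheaf $\cF$ on $X_T$, whose fibers are pure with Hilbert polynomial $P$, together with a morphism $\beta:\cA_T\to\cF$. Purity is open in flat families, and Hom functors into flat sheaves are affine \cite[Tag 08K6]{stacks}. Hence $\cM\to\Coh^d(X)_P$ is affine and of finite presentation, and $\cM$ is an algebraic stack, locally of finite presentation and with affine diagonal over $S$.

\subsection{Flags and the numerical invariant}
Consider the additive function
\[
\theta(E)=P_E-\frac{\rk(E)}{r}\,(P+\delta).
\]
Note that $P_E-\rk(E)P/r$ has degree at most $d-1$.

\begin{defn}
A \emph{flag} $f$ of a pair $p=(F,\beta)\in\cM(k)$ is a decreasing sequence $(F_m)_{m\in\bZ}$ of subsheaves of $F$ such that $F_m=0$ for $m\gg0$, $F_m=F$ for $m\ll0$, and $\im\beta\subset F_0$. Put $\gr_m=F_m/F_{m+1}$ and
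\[
\ell(f)=\sum_m m\,\theta(\gr_m),\qquad \|f\|^2=\sum_m m^2\rk(\gr_m),\qquad \nu(f)=\frac{\ell(f)}{\|f\|}\quad\text{if }\|f\|\neq0.
\]
These depend only on the \emph{type} $\tau=(P_{\gr_m})_m$ of $f$. The flag and its type are \emph{primitive} if the indices $m$ with $\gr_m\ne0$ generate $\bZ$. To \emph{rescale} $f$ is to multiply these indices by a positive integer. A flag is a \emph{filtration} if all $\gr_m$ are pure, or equivalently if all $F_m$ are saturated.
\end{defn}

Let $\Theta=[\Spec\bZ[t]/\bG_m]$, with $t$ of weight $-1$. By the Rees construction \cite[\S1]{HL}, a morphism $\Theta_T\to\cM$ is a family of pairs over $T$ with a flag whose graded pieces are $T$-flat and have pure fibers. In particular, morphisms $\Theta_k\to\cM$ are filtrations. The value of such a morphism at $1$ is $p$. Its value at $0$ is the pair $\gr_f(p)$, consisting of $\bigoplus_m\gr_m$ and the induced map $\cA\to\gr_0$. On filtrations, $\nu$ is by definition the invariant $\nu^{(\delta)}$ of \cite[\S6.1]{HFJ}.

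\subsection{$\Theta$-stratifications}
A geometric point $p$ of $\cM$ is \emph{unstable} if it has a filtration with $\nu>0$. In that case a filtration maximizing $\nu$ is called an \emph{HN filtration}, and $M(p)$ denotes the maximum. Otherwise $p$ is \emph{semistable} and $M(p)=0$.

For a stack $\cX$, let $\Filt(\cX)$ be the stack of morphisms $\Theta\to\cX$. A \emph{$\Theta$-stratum} of $\cX$ is an open and closed substack $\fS\subset\Filt(\cX)$ such that evaluation at $1$ is a closed immersion $\ev_1:\fS\to\cX$.

\begin{defn}[\cite{HL}, {\cite[\S2.5]{HFJ}}]\label{defn: stratification}
The invariant $\nu$ \emph{defines a $\Theta$-stratification} of $\cM$ if the following hold.
\begin{enumerate}[(a)]
\item Each unstable point has an HN filtration, unique up to rescaling.
\item For each $c\ge0$ in $\bR[n,n^{-1}]$, the points with $M\le c$ form an open substack $\cM_{\le c}$.
\item For each $c>0$, there is a $\Theta$-stratum $\fS_c$ of $\cM_{\le c}$ that consists of HN filtrations and has image $\{M=c\}$.
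\end{enumerate}
The remaining stratum is $\cM^\sst=\cM_{\le0}$, with its trivial filtrations. For a weak $\Theta$-stratification, $\ev_1$ need only be finite and radicial.
\end{defn}

Theorem \ref{thm: main} is Zariski local on $S$ and stable under base change. For part (2), this holds because good moduli spaces commute with base change \cite[Prop.~4.7]{alper} and are unique up to unique isomorphism \cite[Thm.~3.12]{AHR}. Locally on $S$, the data $(X,\cO(1),\cA)$ descend to a finitely generated ring. So from now on \emph{$S$ is affine and Noetherian}, and when discussing moduli spaces we take it to be of finite type over $\bQ$.

\subsection{Boundedness and existence theorems}\label{subsection: inputs}
The following statements are trivial for $d=0$.

\begin{thm}\label{thm: boundedness}
Let $C$ be a real number.
\begin{enumerate}[(1)]
\item \textup{(\cite[Lemme 2.5]{grothendieck}, \cite[Lemma 1.7.9]{HuyLehn})} In a flat family of pure sheaves over a Noetherian scheme, the saturated subsheaves $E$ of geometric fibers with $a(E)\ge C$ have finitely many Hilbert polynomials.
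\item \textup{(\cite[Thm.~1.1]{simpson}, \cite[Thm.~4.4]{langer})} Let $S$ be of finite type over $\bQ$. The pure sheaves on geometric fibers of $X$ with Hilbert polynomial $P$, all of whose subsheaves $E$ satisfy $a(E)\le C$, form a bounded family.
\end{enumerate}
\end{thm}

Throughout, $R$ is a discrete valuation ring over $S$ with uniformizer $\varpi$, fraction field $K$ and residue field $\kappa$. Put $\overline{ST}_R=[\Spec(R[s,t]/(st-\varpi))/\bG_m]$, where $s$ and $t$ have weights $1$ and $-1$. A stack is \emph{$\Theta$-reductive} (resp.\ \emph{S-complete}) if, for all $R$, every morphism to it from $\Theta_R\setminus0$ (resp.\ $\overline{ST}_R\setminus0$) extends uniquely over the closed point $0$. For stacks with affine diagonal, uniqueness is automatic by Hartogs' lemma.

\begin{thm}[{\cite[Thms.~A and 6.5]{AHLH}}]\label{thm: AHLH}
Let $\cX$ be an algebraic stack of finite type with affine diagonal over a Noetherian $\bQ$-scheme $S$.
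\begin{enumerate}[(1)]
\item If $\cX$ is $\Theta$-reductive and S-complete, then it has a good moduli space separated over $S$. This space is proper if $\cX\to S$ satisfies the existence part of the valuative criterion, where extensions of discrete valuation rings are allowed.
\item Let $\fS$ be a $\Theta$-stratum of $\cX$, and let $\xi\in\cX(R)$ have generic point outside $\ev_1(\fS)$. After an extension of discrete valuation rings, $\xi_K$ extends to an $R$-point of $\cX\setminus\ev_1(\fS)$.
\end{enumerate}
\end{thm}

\section{Canonical filtrations via saturation}\label{section: canonical}

In this section $p=(F,\beta)$ is a point of $\cM$ over an algebraically closed field $k$.

\subsection{Saturation}
Summation by parts gives, for every flag $f$ of $p$,
\begin{equation}\label{eqn: parts}
\ell(f)=\sum_{m\ge1}\theta(F_m)-\sum_{m\le0}\theta(F/F_m).
\end{equation}

\begin{lemma}\label{lemma: saturation}
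The filtration $f^\sat=(F_m^\sat)_m$ satisfies $\|f^\sat\|=\|f\|$ and $\ell(f^\sat)\ge\ell(f)$. The inequality is strict unless $f$ is a filtration.
\end{lemma}

\begin{proof}
Saturation changes no ranks. By \eqref{eqn: parts} we have $\ell(f^\sat)-\ell(f)=\sum_m P_{F_m^\sat/F_m}$, and a nonzero sheaf has positive Hilbert polynomial.
\end{proof}

\subsection{Existence and boundedness}

\begin{prop}\label{prop: existence}
Every unstable pair has an HN filtration. For a family of pairs over a Noetherian scheme $T$, there is a finite set $\Xi$ of primitive types such that each unstable geometric fiber has an HN filtration with type in $\Xi$.
\end{prop}

\begin{proof}
\textit{The case $\deg\delta\le d-1$.} It suffices to find a finite set $\Xi$ such that, for every filtration $f$ of a geometric fiber $p$ with $\nu(f)>0$, some filtration $f'$ of $p$ with type in $\Xi$ has $\nu(f')\ge\nu(f)$.

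Suppose that $F_m\ne0$ and $\theta(F_m)\le0$ for some $m\ge1$. Delete this step, by replacing $F_j$ with $F_{j+1}$ for all $j\ge m$. This removes a nonpositive term from \eqref{eqn: parts} and lowers the integer $\|f\|^2$, so it increases $\nu$. If $F_m\ne F$ and $\theta(F/F_m)\ge0$ for some $m\le0$, replacing $F_j$ with $F_{j-1}$ for all $j\le m$ has the same effect. Neither operation shrinks $F_0$. After finitely many deletions we have
\begin{equation}\label{eqn: pruned}
\theta(F_m)>0\ \text{ if }m\ge1,\ F_m\neq0;\qquad \theta(F/F_m)<0\ \text{ if }m\le0,\ F_m\ne F.
\end{equation}
Let $0=G_0\subsetneq\dots\subsetneq G_q=F$ be the distinct steps of $f$, so $q\le r$. Since $\theta(F)=-\delta$, we get $\theta(G_i)\ge\min(0,-\delta)$. This bounds $a(G_i)$ from below. By Theorem \ref{thm: boundedness}(1), only finitely many sequences $(P_{G_i})_i$ occur.

We now optimize the weights $w_i$ of the pieces $G_i/G_{i-1}$. Regard $\ell$ as a linear function of $w\in\bR^q$, and $\|w\|^2=\sum_i w_i^2\rk(G_i/G_{i-1})$ as a rational Euclidean structure. The weight vector of $f$ is a sum with one vector for each step $F_m=G_i$ in \eqref{eqn: pruned}. This vector is $(1,\dots,1,0,\dots,0)$ if $m\ge1$ and $(0,\dots,0,-1,\dots,-1)$ if $m\le0$, with the break after position $i$. Let $\sigma$ be the cone spanned by these vectors. Its integral points are nonincreasing and give nonnegative weight to the pieces of $F_0$, so they define filtrations of $p$.

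By \eqref{eqn: pruned}, $\ell$ is positive on each generator of $\sigma$. Let $D$ be the largest degree of its values on the generators. The coefficient of $n^D$ in $\ell(w)$ is $\langle u,w\rangle$ for a rational vector $u$, and it is positive on some generator. Let $v$ be the point of $\sigma$ nearest to $u$. It is rational, since it is the orthogonal projection of $u$ to the span of a face. We have $\langle u,v\rangle=\|v\|^2$ and
\[
\langle u,w\rangle\le\langle v,w\rangle\le\|v\|\,\|w\|\qquad\text{for }w\in\sigma.
\]
So $v\ne0$, and the coefficient of $n^D$ in $\nu$ is largest exactly on the ray through $v$. As $\nu$ has degree at most $D$ on $\sigma$, this ray maximizes $\nu$ itself. Take $f'$ to be its primitive integral point. The type of $f'$ depends only on $(P_{G_i})_i$ and $\sigma$, for which there are finitely many choices.

\smallskip
\textit{The case $D:=\deg\delta\ge d$.} Put $r_m=\rk(\gr_m)$, and let $\delta_D$ be the leading coefficient of $\delta$. Then $\nu(f)$ has degree at most $D$, and its coefficient of $n^D$ is $-\frac{\delta_D}{r}\sum_m mr_m/\|f\|$. If $\delta<0$, the Cauchy--Schwarz inequality shows that this is largest exactly when all of $F$ has a single positive weight.

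If $\delta>0$, put $J=(\im\beta)^\sat$. Every filtration has $J\subset F_0$, so
\[
-\sum_m mr_m\le\sum_{m<0}|m|\,r_m\le\sqrt{\rk(F/J)}\;\|f\|.
\]
When $J=F$, the left side is negative for all nontrivial $f$, and $p$ is semistable. When $J\ne F$, a nontrivial $f$ gives equality exactly when $J$ has weight $0$ and $F/J$ has a single negative weight. This is then an HN filtration. The fibers of the coherent sheaf $\coker\beta$ on $X_T$ have finitely many Hilbert polynomials, and $a(J)\ge a(F)-a(\coker\beta)$. So $P_J$ takes finitely many values by Theorem \ref{thm: boundedness}(1).
\end{proof}

Thus $M(p)$ is defined. By Lemma \ref{lemma: saturation},
\begin{equation}\label{eqn: basic}
\ell(f)\le M(p)\,\|f\|\qquad\text{for every flag $f$ of $p$.}
\end{equation}
Call a flag \emph{extremal} if equality holds. The same lemma shows that \emph{every extremal flag is a filtration}.

\subsection{Uniqueness and its consequences}

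\begin{prop}\label{prop: uniqueness}
An unstable pair has exactly one primitive HN filtration.
\end{prop}

\begin{proof}
Let $f=(F_i)$ and $g=(G_j)$ be HN filtrations. The ratio $\|f\|/\|g\|=\ell(f)/\ell(g)$ is rational, so after rescaling we may assume $\|f\|=\|g\|$. We show that $f=g$. Put
\[
H_{ij}=\frac{F_i\cap G_j}{F_{i+1}\cap G_j+F_i\cap G_{j+1}},
\]
and let $h$ be the flag of $p$ whose $m$th step is $\sum_{i+j=m}F_i\cap G_j$. The $m$th graded pieces of $f$, $g$ and $h$ are iterated extensions of the $H_{ij}$ with $i=m$, with $j=m$ and with $i+j=m$, respectively. This can be checked on sections over affine opens, since two finite filtrations of a vector space split simultaneously.

Hence $\ell(h)=\ell(f)+\ell(g)=2M(p)\|f\|$, and \eqref{eqn: basic} gives $\|h\|\ge2\|f\|$. The parallelogram law
\[
\|h\|^2+\sum_{i,j}(i-j)^2\rk(H_{ij})=4\|f\|^2
\]
now forces $\rk(H_{ij})=0$ for $i\ne j$. So $F_m/(F_m\cap G_m)$ has rank $0$. It embeds in the pure sheaf $F/G_m$, so $F_m\subset G_m$. By symmetry $f=g$.
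\end{proof}

We call this the \emph{canonical filtration} of $p$. Every automorphism of $F$ that preserves $\im\beta$ must preserve it.

\begin{prop}\label{prop: graded}
If $f$ is an extremal flag of $p$, then $\gr_f(p)$ is a point of $\cM$ and $M(\gr_f(p))\le M(p)$.
\end{prop}

\begin{proof}
We know that $f$ is a filtration, which gives the first claim. Put $c=M(p)$, and suppose that $\gr_f(p)$ has a canonical filtration $g=(G_j)$ with $\ell(g)>c\|g\|$. It is preserved by the action of $k^\times$ defined by the grading. So $G_j=\bigoplus_iG_{ij}$ with $G_{ij}\subset F_i/F_{i+1}$.

Refine $f$ by the preimages of the $G_{ij}$, and give $G_{ij}/G_{i,j+1}$ the weight $Ni+j$. For $N\gg0$ these weights are ordered lexicographically in $(i,j)$, as the steps are. The step of index $0$ is the preimage of $G_{00}$, which contains $\im\beta$. So we obtain a flag $h$ of $p$. By the triangle inequality,
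\[
\ell(h)=N\ell(f)+\ell(g)>c\,(N\|f\|+\|g\|)\ge c\,\|h\|.
\]
This contradicts \eqref{eqn: basic}.
\end{proof}

\begin{lemma}\label{lemma: rigidity}
Let $f$ be the canonical filtration of an unstable pair $p$. Then $f\oplus f$ is the only flag of its type of the pair $p\oplus p=(F\oplus F,\beta\oplus\beta)$.
\end{lemma}

\begin{proof}
The data $(\cA^{\oplus2},2P,2\delta)$ define the same function $\theta$, and the preceding results apply to the unstable pair $p\oplus p$. The steps of its canonical filtration are stable under $\mathrm{GL}_2(k)$, hence under all $2\times2$ matrices. So this filtration is $g\oplus g$ for a primitive filtration $g$ of $p$. Doubling multiplies $\nu$ by $\sqrt2$, so $g=f$. Any flag of the same type is extremal and primitive, and hence equals $f\oplus f$.
\end{proof}

\section{Applications to moduli of pairs}

\subsection{The $\Theta$-stratification}
Let $(\cF,\beta)$ be a family of pairs over a Noetherian scheme $T$. For a type $\tau$, let $\Fl_\tau\to T$ parameterize its flags of type $\tau$ with flat graded pieces. This is the closed subscheme of a finite product of Quot schemes of $\cF$ on which the maps $\cF_{m+1}\to\cF/\cF_m$ and $\cA\to\cF/\cF_0$ vanish. In particular $\Fl_\tau$ is proper over $T$.

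\begin{thm}\label{thm: stratification}
The invariant $\nu$ defines a $\Theta$-stratification of $\cM$.
\end{thm}

\begin{proof}
By \eqref{eqn: basic}, $M(p)$ is determined by the set of types $\tau$ for which the scheme $\Fl_\tau$ of $p$ is nonempty. It is therefore unchanged by extension of algebraically closed fields, and is a function on the points of $\cM$. Condition (a) of Definition \ref{defn: stratification} now follows from Propositions \ref{prop: existence} and \ref{prop: uniqueness}.

For (b), take $T\to\cM$ with $T$ Noetherian, and $\Xi$ as in Proposition \ref{prop: existence}. By \eqref{eqn: basic}, the locus $\{M>c\}\subset T$ is the union of the images of the $\Fl_\tau$ with $\tau\in\Xi$ and $\nu(\tau)>c$. This is a finite union of closed sets.

For (c), let $\fS_c\subset\Filt(\cM_{\le c})$ consist of the primitive filtrations with $\nu=c$. It is open and closed because the type is locally constant. Given $T\to\cM_{\le c}$ with $T$ Noetherian, let $Z$ be the disjoint union of the $\Fl_\tau$ over all primitive $\tau$ with $\nu(\tau)=c$. Then $T\times_{\cM_{\le c}}\fS_c$ is the open subscheme of $Z$ where the associated graded pair lies in $\cM_{\le c}$.

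A geometric point of $Z$ is a primitive flag $f$ with $\nu(f)=c$ of a pair $p$ with $M(p)\le c$. By \eqref{eqn: basic}, $M(p)=c$ and $f$ is extremal. So $f$ is the canonical filtration of $p$, and $\gr_f(p)\in\cM_{\le c}$ by Proposition \ref{prop: graded}. It follows that $T\times_{\cM_{\le c}}\fS_c=Z$, and that only types in $\Xi$ contribute to $Z$. Thus $Z\to T$ is proper and injective on geometric points, with image $\{M=c\}$.

A tangent vector at $f$ to a geometric fiber of $Z\to T$ is a flag of $p\otimes_kk[\epsilon]$ with flat graded pieces that deforms $f$. Forgetting the action of $\epsilon$ gives a flag of $p\oplus p$ with the type of $f\oplus f$. By Lemma \ref{lemma: rigidity} the deformation is trivial. So $Z\to T$ is also unramified, and hence is a closed immersion.
\end{proof}

\subsection{Boundedness of the semistable locus}
For the rest of this section $S$ is of finite type over $\bQ$.

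\begin{lemma}\label{lemma: bounded}
If $\delta$ and $c\ge0$ have degree at most $d-1$, then $\cM_{\le c}$ is of finite type over $S$.
\end{lemma}

\begin{proof}
For $(F,\beta)\in\cM_{\le c}$ and $E\subset F$, apply \eqref{eqn: basic} to the flag with $F_0=F$, $F_1=E$ and $F_2=0$. We get $\theta(E)\le c\sqrt r$, which bounds $a(E)$ from above. Now use Theorem \ref{thm: boundedness}(2) and the fact that $\cM\to\Coh^d(X)_P$ is of finite type.
\end{proof}

Parameters of larger degree give no new semistable loci.

\begin{lemma}\label{lemma: large delta}
If $\deg\delta\ge d$, then $\cM^\sst$ is either empty or equal to the semistable locus for a parameter $\delta'$ of degree $d-1$.
\end{lemma}

\begin{proof}
By the proof of Proposition \ref{prop: existence} we may assume $\delta>0$, and then $(F,\beta)$ is semistable exactly when $J=(\im\beta)^\sat$ equals $F$. If $d=0$, then $\theta(E)=-\rk(E)\delta/r$ and we can take $\delta'=n^{-1}$. So let $d\ge1$.

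We claim that there is a constant $C$ such that $a(Q)\ge-C$ for every pure sheaf $Q$ of rank at most $r$ on a geometric fiber that receives a map from $\cA$ with cokernel of rank $0$. Passing to a power of $\cO(1)$ multiplies $\rk$, $r$ and $a$ by positive constants. So for the claim we may assume that $\cO(1)$ is very ample and $\cA(1)$ is globally generated. Choose homogeneous coordinates $x_i$ such that $x_0,\dots,x_d$ define a finite map $\pi$ from the support of $Q$ to $\bP^d$. The generic fiber $V$ of $\pi_*Q$ has dimension $\rk(Q)\le r$ over the function field. Let $V_0\subset V$ be the span of the image of $x_0^{-1}H^0(\cA(1))$, and put $V_{j+1}=\sum_i(x_i/x_0)V_j$. This increasing chain exhausts $V$ and is constant from its first repetition on, so $V_r=V$. Hence $\pi_*Q$ contains $\cO_{\bP^d}(-r-1)^{\oplus\rk(Q)}$, which proves the claim.

Let $\theta'$ be the function attached to $\delta'=Nn^{d-1}$. Choose $N$ so large that $\theta'(E)<0$ whenever $1\le\rk(E)\le r$ and $a(E)\le a(F)+C$; here $a(F)$ depends only on $P$. If $J=F$, the claim for $Q=F/E$ gives $\theta'(E)<0$ for all nonzero saturated $E\subset F$. Every filtration has $F_0=F$, so the pair is $\delta'$-semistable by \eqref{eqn: parts}. If $J\ne F$, the claim for $Q=J$ gives $\theta'(F/J)<0$. Giving $J$ weight $0$ and $F/J$ weight $-1$ then destabilizes the pair.
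\end{proof}

\subsection{Moduli spaces for pairs}
By \eqref{eqn: basic} and Proposition \ref{prop: graded}, applied over an algebraic closure, a semistable pair $p$ over any field has the following property.
\begin{equation}\label{eqn: semistable}
\text{Every flag $f$ of $p$ has $\ell(f)\le0$, and if $\ell(f)=0$ then $\gr_f(p)\in\cM^\sst$.}
\end{equation}

\begin{prop}\label{prop: filling}
The stack $\cM^\sst$ is $\Theta$-reductive and S-complete.
\end{prop}

\begin{proof}
\textit{Proof of $\Theta$-reductivity.} A morphism $\Theta_R\setminus0\to\cM^\sst$ consists of $p\in\cM^\sst(R)$ and a filtration $f$ of $p_K$ with $\gr_f(p_K)$ semistable. The grading and its negative both define flags of $\gr_f(p_K)$, with weights $\ell(f)$ and $-\ell(f)$. So $\ell(f)=0$. Since $\Fl_\tau$ is proper, $f$ extends to a flag over $R$ with flat graded pieces. Its special fiber has the same type, so by \eqref{eqn: semistable} its associated graded pair lies in $\cM^\sst$. The extended flag is the required morphism $\Theta_R\to\cM^\sst$.

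\smallskip
\textit{Proof of S-completeness.} A morphism $\overline{ST}_R\setminus0\to\cM^\sst$ consists of two points of $\cM^\sst(R)$ with the same generic fiber $(F,\beta)$. Their sheaves are coherent $\cO_{X_R}$-submodules $L,L'\subset F$, both containing the image of $\cA_R$. Put
\[
E_m=L\cap\varpi^mL',\qquad \cE=\bigoplus_{m\in\bZ}E_m\,t^{-m}\subset F[t,t^{-1}],
\]
and let $s$ act by $\varpi t^{-1}$. We have $E_m=L$ for $m\ll0$ and $E_m=\varpi^mL'$ for $m\gg0$. So $\cE$ is a coherent graded sheaf over $R[s,t]/(st-\varpi)$, with $\cE[t^{-1}]=L[t^{\pm1}]$ and $\cE[s^{-1}]=L'[s^{\pm1}]$. Together with $\beta:\cA_R\to E_0$, it extends the given family.

Multiplication by $t$ is injective on $\cE$. Multiplication by $s$ is injective on $\cE/t\cE=\bigoplus E_m/E_{m+1}$, since $E_m\cap\varpi^{-1}E_{m+2}=E_{m+1}$. As $(t,s)$ is a regular system of parameters at $0$, the local criterion for flatness shows that $\cE$ is flat. It remains to see that its fiber over $0$,
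\[
\bigoplus_m E_m/(E_{m+1}+\varpi E_{m-1}),
\]
with the map from $\cA$ induced by $\beta$, is a point of $\cM^\sst$.

Since $E_m\cap\varpi L=\varpi E_{m-1}$, this fiber is $\gr_f(L_\kappa,\beta)$, where $f$ is the flag formed by the images of the $E_m$ in $L_\kappa$. Symmetrically, the sheaves $L'\cap\varpi^mL=\varpi^mE_{-m}$ give a flag $f'$ of $(L'_\kappa,\beta)$, and multiplication by $\varpi^m$ identifies $\gr_{-m}(f)$ with $\gr_m(f')$. Thus $\ell(f)+\ell(f')=0$. By \eqref{eqn: semistable} both weights vanish, and the fiber lies in $\cM^\sst$.
\end{proof}

\begin{lemma}\label{lemma: extension}
Every $K$-point $(F,\beta)$ of $\cM$ extends to an $R$-point.
\end{lemma}

\begin{proof}
Choose a coherent $\cO_{X_R}$-submodule $L\subset F$ with $L_K=F$ that contains the image of $\cA_R$. It is $R$-flat, so its schematic support $Y$ has fibers of dimension $d$. Choose $d+1$ sections of a high power of $\cO(1)$ with no common zero on $Y_\kappa$, hence none on $Y$. They define a finite map $\pi:Y\to\bP^d_R$. On either fiber, a sheaf is pure exactly when its pushforward is torsion-free. In particular $G=\pi_*L$ is torsion-free.

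The sheaf $G'=G^{\vee\vee}\cap G[\varpi^{-1}]$ is coherent, contains $G$, and is a $\pi_*\cO_Y$-module by functoriality. So $G'=\pi_*L'$ for a coherent $L'$ with $L\subset L'\subset F$. We have injections
\[
G'/\varpi G'\hookrightarrow G^{\vee\vee}/\varpi G^{\vee\vee}\hookrightarrow\mathcal{H}om(G^\vee,\cO_{\bP^d_\kappa}),
\]
and the last sheaf is torsion-free on $\bP^d_\kappa$. Hence $L'_\kappa$ is pure, and $(L',\beta)\in\cM(R)$.
\end{proof}

\begin{thm}\label{thm: moduli}
If $S$ is a $\bQ$-scheme, then $\cM^\sst$ has a good moduli space, which is proper over $S$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma: large delta} we may assume $\deg\delta\le d-1$. Then all values of $M$ have degree at most $d-1$. Lemma \ref{lemma: bounded}, Proposition \ref{prop: filling} and Theorem \ref{thm: AHLH}(1) give a separated good moduli space.

For properness, extend a given $K$-point of $\cM^\sst$ to an $R$-point of $\cM$ by Lemma \ref{lemma: extension}. Let $c$ be the value of $M$ on the special fiber. The stack $\cM_{\le c}$ is of finite type by Lemma \ref{lemma: bounded}, so $M$ takes finitely many values on it by Proposition \ref{prop: existence}. If $c>0$, apply Theorem \ref{thm: AHLH}(2) to the stratum $\fS_c$ of $\cM_{\le c}$. After extending $R$, we get a new extension with a smaller value of $c$. Finitely many such steps lead to $c=0$.
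\end{proof}

\section{Applications to moduli of $\Lambda$-modules}\label{section: lambda}

Let $\Lambda$ be a sheaf of rings of differential operators on $X$ over $S$, as in \cite[\S2]{simpson} and \cite[\S2.4]{HFJ}. We use the following parts of the definition. The ring $\Lambda$ is generated by the bimodule $\Lambda_1$, and $\cO_S$ is central. The subsheaf $\Lambda_0\subset\Lambda_1$ is the image of $\cO_X$. Both $\Lambda_0$ and $\Lambda_1/\Lambda_0$ are finitely presented, and on each of them the left and right $\cO_X$-module structures agree.

Take $\cA=0$ and $\delta=0$. Filtrations in $\Lambda\Coh^d(X)_P$ are filtrations by submodules, and $\nu$ is given by the same formula as before.

\begin{thm}\label{thm: lambda}
For any scheme $S$, the invariant $\nu$ defines a $\Theta$-stratification of $\Lambda\Coh^d(X)_P$. If $S$ is a $\bQ$-scheme, then the semistable locus has a good moduli space, which is separated over $S$.
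\end{thm}

\begin{proof}
Let $\cN$ be the stack of sheaves $F\in\Coh^d(X)_P$ with a left linear map $\Lambda_1\otimes F\to F$ under which $1$ acts as the identity. It is affine and of finite presentation over $\Coh^d(X)_P$, and the relations of $\Lambda$ cut out $\Lambda\Coh^d(X)_P$ as a closed substack. A filtration in $\cN$ of a family of $\Lambda$-modules is a filtration by submodules, so a $\Theta$-stratification of $\cN$ restricts to this substack. The existence of a separated good moduli space also passes to closed substacks \cite[Lemma 4.14]{alper}. So it suffices to treat $\cN$. This stack depends only on the finitely presented bimodule $\Lambda_1$ and its unit, so we may make the same assumptions on $S$ as before.

Now allow only flags of $\Lambda_1$-invariant subsheaves. Invariance is preserved by sums, intersections and preimages from subquotients. It is preserved by saturation, because operators do not enlarge the support of a section. It is a closed condition on $\Fl_\tau$, given by the vanishing of $\Lambda_1\otimes\cF_m\to\cF/\cF_m$. The sheaf $\cE$ in Proposition \ref{prop: filling} inherits an action from $L$ and $L'$. These are all the constructions used in Section \ref{section: canonical}, Theorem \ref{thm: stratification} and Proposition \ref{prop: filling}. Their proofs therefore show that $\nu$ defines a $\Theta$-stratification of $\cN$, and that $\cN^\sst$ is $\Theta$-reductive and S-complete.

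By Theorem \ref{thm: AHLH}(1) it remains to bound $\cN^\sst$, and we may assume $d\ge1$. Choose $m\ge0$ with $(\Lambda_1/\Lambda_0)(m)$ globally generated. For $F\in\cN^\sst$, consider the Harder--Narasimhan filtration of the underlying sheaf for the slope $\widehat\mu=a/\rk$. Suppose that the slope drops by more than $m$ at a step $0\ne E\ne F$. The map $\Lambda_1\otimes E\to F/E$ factors through $(\Lambda_1/\Lambda_0)\otimes E$, a quotient of a sum of copies of $E(-m)$. It vanishes because $\widehat\mu_{\min}(E)-m>\widehat\mu_{\max}(F/E)$. So $E$ is invariant and has $\theta(E)>0$, which contradicts semistability. Hence $\widehat\mu_{\max}(F)\le\widehat\mu(F)+rm$, and Theorem \ref{thm: boundedness}(2) applies.
\end{proof}

\end{document}
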